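# Quantitative generic regularity for the Alt–Caffarelli problem, with a dimension-free exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Real and Yu proved a generic bound for the singular set of minimizers of the Alt–Caffarelli functional in $\mathbb R^d$. With the critical dimension now known, it gives Hausdorff dimension at most $d-8-\gamma_d$, where $\gamma_d>0$ is nonincreasing in $d$. We replace $\gamma_d$ by an absolute constant $\gamma_*\ge\gamma_d$, and Hausdorff dimension by Minkowski dimension, under a weaker hypothesis on the data. We also prove a space-time estimate for the set where the Hessian is large. It gives $D^2u\in L^p_{\rm loc}$ generically, for every $p<8+\gamma_*$. Finally, we reduce generic smoothness in $\mathbb R^9$ to an eigenvalue inequality in $\mathbb R^7$, and prove that inequality for cones whose free boundary has disconnected link.

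## 1. Introduction

Let $D\subset\mathbb R^d$ be bounded and open. We consider nonnegative minimizers of
$$\int_D|\nabla u|^2+\chi_{\{u>0\}}.$$
The free boundary $\Gamma(u)=D\cap\partial\{u>0\}$ consists of an analytic part and a singular set $\operatorname{Sing}(u)$.

Let $\mathcal S_d$ be the set of nonzero, nonflat, one-homogeneous global minimizers in $\mathbb R^d$. For $U\in\mathcal S_d$ put $\Sigma=\{U>0\}\cap\mathbb S^{d-1}$. On the regular free boundary let $\nu=\nabla U$ and $H=-U_{\nu\nu}$. Define
$$Q_U(f)=\int_\Sigma|\nabla f|^2-\int_{\partial\Sigma}Hf^2,\qquad \lambda(U)=-\inf_f\frac{Q_U(f)}{\int_\Sigma f^2},$$
where $f\in C_c^\infty(\mathbb S^{d-1}\setminus\operatorname{Sing}(U))$. Let $\gamma(U)$ be the smaller root of $\gamma(d-2-\gamma)=\lambda(U)$, and put $\gamma_d=\inf_{\mathcal S_d}\gamma(U)$. The spine $Z(U)$ is the subspace of translations that leave $U$ invariant, and $k(U)=\dim Z(U)$.

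### Previous results

We have $\mathcal S_d=\emptyset$ for $d\le6$. This is due to Caffarelli–Jerison–Kenig [CJK], Jerison–Savin [JS] and, for $d=5,6$, OpenAI [O]. De Silva and Jerison [DJ] showed that $\mathcal S_7\ne\emptyset$. Hence $\operatorname{Sing}(u)$ has dimension at most $d-7$, in the Hausdorff sense [W] and in the Minkowski sense [EE].

Following their earlier work [FY1], Fernández-Real and Yu [FY2] considered nonnegative data $g_t\in C(\overline B_1)\cap H^1(B_1)$ satisfying
$$g_{t'}-g_t\ge t'-t\quad\text{on }\partial B_1\cap\{g_t>0\},\qquad t<t'.\tag{1}$$
Combined with [O], their main theorem says that for almost every $t$,
$$\operatorname{Sing}(u_t)=\emptyset\quad(d\le8),\qquad \dim_{\mathcal H}\operatorname{Sing}(u_t)\le d-8-\gamma_d\quad(d\ge9).\tag{2}$$
To my knowledge this is the best previous general result; see also the survey [F]. The positivity of $\gamma_d$ is proved by compactness, which gives no lower bound uniform in $d$. Firester, Tsiamis and Wang [FTW] estimate $\gamma(U)$ for cones with bi-orthogonal symmetry.

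### New results

Throughout, $d\ge7$ and $I$ is a compact interval. The data $g_t\in H^1(D)$, $t\in I$, are nonnegative and satisfy, for some $c_0>0$,
$$g_{t'}\ge\bigl(1+c_0(t'-t)\bigr)g_t\quad\text{on }\partial D,\qquad t<t'.\tag{3}$$
This means that the positive part of the right side minus the left side lies in $H^1_0(D)$. For each $t$, let $u_t$ be any minimizer with datum $g_t$.

Condition (1) implies (3) on compact subintervals. Condition (3) also allows $g_t=e^tg$ for any nonnegative $g\in H^1(D)$. After multiplying $u_t$ by $e^{-t}$, our results therefore apply to every fixed datum and almost every Bernoulli constant.

Define
$$p_d=\min_{7\le m\le d}(m+1+\gamma_m),\qquad \gamma_*=\min\{\gamma_7,\ 1+\gamma_8,\ 2+\gamma_9\}>0.$$
Since $\gamma_7\le5/2$, we have $p_d\ge8+\gamma_*$, with equality for all $d\ge9$. Put
$$\mathcal B_r(u)=\operatorname{Sing}(u)\cup\{x:u(x)>0,\ |D^2u(x)|\ge1/r\}.$$

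**Theorem 1.** Let $K\subset D$ be compact and let $0<p<p_d$.

**(a)** For small $r$, the set
$$\{(x,t)\in\mathbb R^d\times I:\operatorname{dist}(x,K\cap\mathcal B_r(u_t))<r\}$$
has outer measure at most $Cr^p$, with $C$ independent of $r$.

**(b)** We have $\displaystyle\int_I\int_{K\cap\{u_t>0\}}|D^2u_t|^p\,dx\,dt<\infty$.

**(c)** Let $0<s\le1$. For $\mathcal H^s$-almost every $t$, the upper Minkowski dimension of $K\cap\operatorname{Sing}(u_t)$ is at most
$$\beta_d(s)=\max_{7\le m\le d}\bigl(d-m-s(1+\gamma_m)\bigr),$$
and this set is empty if $\beta_d(s)<0$. In particular, for every $d\ge9$ and almost every $t$,
$$\overline{\dim}_{\mathcal M}\bigl(K\cap\operatorname{Sing}(u_t)\bigr)\le d-8-\gamma_*.\tag{4}$$

Theorem 1 contains (2). Indeed, $\gamma_d$ is nonincreasing by Lemma 9 below. So $\gamma_*\ge\gamma_d$ for $d\ge9$, and the inequality is strict unless $\gamma_d=\gamma_7$. Unlike $\gamma_d$, the constant $\gamma_*$ does not depend on $d$.

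Parts (a) and (b) have no counterpart in [FY2], even in low dimensions:

- For $d=7,8$ and $d<p<p_d$, part (a) shows that the set of times with $\sup_{K\cap\{u_t>0\}}|D^2u_t|>\Lambda$ has measure $O(\Lambda^{d-p})$ as $\Lambda\to\infty$.
- Part (b) gives integrability beyond the exponent $8$ for almost every $t$. For an individual minimizer, $D^2u$ need not lie in $L^7_{\rm loc}$, as the cone of [DJ] shows.

The next result treats each singularity according to its own blow-ups.

**Theorem 2.** For almost every $t$, the following holds for every $\beta\in\mathbb R$. Consider the points of $\operatorname{Sing}(u_t)$ all of whose blow-ups $U$ satisfy
$$k(U)-1-\gamma(U)\le\beta.$$
They form a set of Hausdorff dimension at most $\beta$, which is empty if $\beta<0$.

We also prove an explicit eigenvalue bound that requires no symmetry.

**Theorem 3.** If $U\in\mathcal S_d$, $\operatorname{Sing}(U)=\{0\}$ and $\partial\Sigma$ is disconnected, then $\lambda(U)>d-2$.

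For comparison, the computations in [FY2] give $\lambda\approx d-1.30$ for the axially symmetric cones with $7\le d\le14$.

**Corollary 4.** Let $d\ge9$. For almost every $t$, at $\mathcal H^{d-9}$-almost every point of $\operatorname{Sing}(u_t)$ some blow-up is a cylinder $U_0\times\mathbb R^{d-7}$, where $U_0\in\mathcal S_7$, $\lambda(U_0)\le4$, and the free boundary of $U_0$ has connected link. For $d=9$ this holds at every singular point.

**What is not proved.** I do not prove generic smoothness in $\mathbb R^9$, and I have no numerical lower bound for $\gamma_*$. By Corollary 4, the former would follow if no such cone $U_0$ exists. To obtain it from (2) one would need an eigenvalue bound for all cones in $\mathbb R^9$, including those with singular links.

**Sources of the method.** We use the linear theory of [ESV, FY2]. The idea of balancing the spine dimension against the decay rate comes from the work of Chodosh, Mantoulidis, Schulze and Wang on minimal hypersurfaces [CMS, CMSW]. Sorting points by their behavior across scales follows Cheeger and Naber [CN]. Theorem 3 uses Reilly's formula [R], in the spirit of Ros's use of harmonic forms as test functions [Ro].

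## 2. Quoted facts

Write $u_{x,r}(y)=u(x+ry)/r$. Abbreviate $\mathcal S=\mathcal S_d$, with the topology of locally uniform convergence.

**(F1) Estimates and compactness** [AC, V]. Minimizers are harmonic where positive. They are locally Lipschitz, with constants controlled by local sup norms. There are dimensional constants $C_d,c_1>0$ such that, if $u$ minimizes in $B_{2r}(x)$ and $x\in\Gamma(u)$, then $|\nabla u|\le C_d$ in $B_r(x)$ and
$$A(u,x,r):=\{y\in\partial B_r(x):u(y)\ge c_1r\}\neq\emptyset.$$
We omit $x$ when $x=0$. Minimizers in balls exhausting $\mathbb R^d$, whose free boundaries meet a fixed ball, subconverge locally uniformly to a global minimizer. The energies and the free boundaries also converge locally.

**(F2) Monotonicity** [W, V]. For $x\in\Gamma(u)$, the Weiss energy
$$W(u,x,r)=\int_{B_1}\bigl(|\nabla u_{x,r}|^2+\chi_{\{u_{x,r}>0\}}\bigr)-\int_{\partial B_1}u_{x,r}^2$$
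is nondecreasing in $r$. It is constant only if $u$ is homogeneous about $x$. It is bounded by a dimensional constant if $u$ minimizes in $B_{2r}(x)$. Blow-ups at singular points belong to $\mathcal S$.

**(F3) Regularity** [AC, V]. There is $\varepsilon_0>0$ with the following property. Call a minimizer *flat* if $|u-(x\cdot e)_+|\le\varepsilon_0$ in $B_1$ for some unit vector $e$. Then its free boundary is a smooth graph in $B_{1/2}$, with uniform derivative bounds for the graph and for $u$ on its positive side. Consequently $\mathcal S$ is compact, and convergence of minimizers is smooth near regular points of the limit.

**(F4) Rigidity** [ESV, Corollary 1.2 and Theorem 2.3]. The positive set of a global minimizer is connected. Two ordered global minimizers with a common free boundary point coincide.

A *positive Jacobi field* on $U$ is a positive function $\varphi\in C^2(\overline{\{U>0\}}\setminus\operatorname{Sing}(U))$ that is harmonic in $\{U>0\}$ and satisfies $\varphi_\nu+H\varphi=0$ on the regular free boundary.

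**(F5) Linearization** [ESV, Theorem 6.2; FY2, Lemma 5.1]. Let $u_n\le v_n$ be minimizers in balls exhausting $\mathbb R^d$, with $u_n<v_n$ on $\{u_n>0\}$. Suppose that both sequences converge to $U\in\mathcal S$, and let $U(z)>0$. Then $(v_n-u_n)/(v_n-u_n)(z)$ subconverges, locally uniformly in $\{U>0\}$, to a positive Jacobi field.

**(F6) Harnack inequality** [FY2, §3.2]. Put
$$\rho_U(x)=\sup\{r:|D^2U|<1/r\text{ in }B_r(x)\cap\{U>0\}\}.$$
For $\rho>0$, every positive Jacobi field on $U\in\mathcal S$ satisfies $\sup\varphi\le C(d,\rho)\inf\varphi$ on $\overline\Sigma\cap\{\rho_U>\rho\}$.

**(F7) Eigenvalues and cylinders** [FY2, §§2.2 and 4.1; V]. For $U\in\mathcal S_d$ we have $0<\gamma_d\le\gamma(U)\le(d-2)/2$. A cylinder is minimizing if and only if its cross-section is. In particular $k(U)\le d-7$, by [O].

## 3. Five lemmas

**Lemma 5.** For $t<t'$ we have $u_{t'}\ge(1+c_0(t'-t))u_t$ in $D$.

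*Proof.* The functions $\min(u_t,u_{t'})$ and $v=\max(u_t,u_{t'})$ have boundary data $g_t$ and $g_{t'}$. Their energies have the same sum as those of $u_t$ and $u_{t'}$, so both are minimizers.

Put $c=c_0(t'-t)$ and $z=((1+c)u_t-v)_+$. By (3), $z\in H^1_0(D)$. On $\{z>0\}$ both $u_t$ and $v$ are positive, hence harmonic. Thus $z$ is subharmonic, and so $z=0$. Where $u_t>0$ this forces $u_{t'}=v\ge(1+c)u_t$. Elsewhere the claim is trivial. ∎

**Lemma 6.** For each $\delta>0$ there are $R,\Lambda\ge4$ with the following property. Let $u$ minimize in $B_R$ with $0\in\Gamma(u)$, and let $h$ be positive and harmonic in $\{u>0\}$. Then $h(y)\le\Lambda h(z)$ for all $y,z\in\overline B_1\cap\{u\ge\delta\}$.

*Proof.* Take counterexamples with $R=\Lambda=n$. Along a subsequence, $u_n\to U$, $y_n\to y$ and $z_n\to z$, with $U(y),U(z)\ge\delta$. By (F4), some connected open set $O\Subset\{U>0\}$ contains $y$ and $z$. For large $n$ we have $O\subset\{u_n>0\}$. The interior Harnack inequality gives a contradiction. ∎

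**Lemma 7.** Let $U_0\in\mathcal S$ and $0<\gamma<\gamma(U_0)$. There are a constant $C$ and a neighborhood of $U_0$ in $\mathcal S$ on which the following hold: $k(U)\le k(U_0)$, $\gamma(U)>\gamma$, and every positive Jacobi field on $U$ satisfies
$$\max_{A(U,1)}\varphi\le C\theta^\gamma\min_{A(U,\theta)}\varphi\qquad(0<\theta<1).\tag{5}$$

*Proof.* A limit of $k$-planes of invariance is a $k$-plane of invariance. This gives the first assertion.

Put $\lambda=\gamma(d-2-\gamma)<\lambda(U_0)$. Choose a test function $f$ with $Q_{U_0}(f)<-\lambda\int f^2$. By (F3), for $U$ near $U_0$ the same $f$ is admissible and satisfies the same strict inequality. Hence $\gamma(U)>\gamma$. Also by (F3), $\rho_U$ has a uniform positive lower bound on $\overline\Sigma\cap\operatorname{spt}f$. It has one on $A(U,1)$ by interior estimates.

Fix such a $U$ and normalize $\int_\Sigma f^2=1$. The function $\psi(\tau,\omega)=\log\varphi(e^\tau\omega)$ satisfies
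$$\psi_{\tau\tau}+(d-2)\psi_\tau+\psi_\tau^2+\Delta_\omega\psi+|\nabla_\omega\psi|^2=0,\qquad \psi_\nu=-H.$$
Integration by parts gives
$$\int_\Sigma f^2\bigl(\Delta_\omega\psi+|\nabla_\omega\psi|^2\bigr)=\int_\Sigma|f\nabla_\omega\psi-\nabla f|^2-Q_U(f)\ge\lambda.$$
Set $m(\tau)=\int_\Sigma f^2\psi$. By Jensen's inequality,
$$m''+(d-2)m'+(m')^2+\lambda\le0\quad\text{on }\mathbb R.$$
Thus $z=m'+\gamma$ satisfies $z'\le-z(z+d-2-2\gamma)$.

Suppose $z(\tau_0)>0$. Since $d-2-2\gamma>0$, we then have $z>0$ and $(1/z)'\ge1$ on $(-\infty,\tau_0]$, which is impossible. Hence $m'\le-\gamma$, and
$$m(0)\le m(\log\theta)+\gamma\log\theta.$$
Applying (F6) to $\varphi$ and to $\varphi(\theta\,\cdot)$ gives (5). ∎

**Lemma 8.** Let $U,V\in\mathcal S$ and $z\in\mathbb R^d$. If $U$ and $V(\cdot-z)$ are ordered, then $U=V$ and $z\in Z(U)$.

*Proof.* By homogeneity, $U$ and $V(\cdot-\tau z)$ are ordered in the same way for all $\tau>0$. Letting $\tau\to0$ and using (F4) gives $U=V$. It follows that $\partial_zU$ has one sign.

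The function $\partial_zU$ is harmonic in the connected set $\{U>0\}$. It satisfies the Jacobi boundary condition, because $D^2U\,\nu=-H\nu$ on the regular free boundary. Suppose it is not identically zero. By the strong maximum principle and Hopf's lemma, $|\partial_zU|$ is then a positive Jacobi field. It is homogeneous of degree zero, which contradicts (5) as $\theta\to0$. ∎

**Lemma 9.** If $U(x,y)=U_0(x)$ with $U_0\in\mathcal S_m$ and $y\in\mathbb R^{d-m}$, then $\gamma(U)=\gamma(U_0)$.

*Proof.* Assume $d>m$. On $\mathbb S^{d-1}\setminus\{x=0\}$ write $x=\varrho\omega$ with $|\omega|=1$. Then $(\varrho,y)$ ranges over an open hemisphere $P\subset\mathbb S^{d-m}$. Put $d\mu=\varrho^{m-1}d\mathrm{vol}_P$, and let $\Sigma_0=\{U_0>0\}\cap\mathbb S^{m-1}$. Test functions $F$ for $U$ vanish near $\{x=0\}$, and
$$Q_U(F)=\int_P\Bigl(\int_{\Sigma_0}|\nabla_PF|^2\,d\omega+\varrho^{-2}Q_{U_0}\bigl(F(\varrho,y,\cdot)\bigr)\Bigr)d\mu.$$

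For $0<\gamma\le(m-2)/2$ put $g=\varrho^{-\gamma}$, $a=\gamma(m-2-\gamma)$ and $b=\gamma(d-2-\gamma)$. The identity $\Delta|x|^{-\gamma}=-a|x|^{-\gamma-2}$ gives
$$\Delta_{\mathbb S^{d-1}}g+a\varrho^{-2}g=bg.$$
Hence, for $\chi\in C_c^\infty(P)$,
$$\int_P\Bigl(|\nabla(g\chi)|^2+(b-a\varrho^{-2})(g\chi)^2\Bigr)d\mu=\int_Pg^2|\nabla\chi|^2\,d\mu.\tag{6}$$

First take $\gamma=\gamma(U_0)$ and apply (6) for each $\omega$. This gives $Q_U(F)\ge-b\int F^2$, so $\gamma(U)\le\gamma(U_0)$.

Next take $\gamma<\gamma(U_0)$, and choose $f$ with $Q_{U_0}(f)<-a\int f^2$. Use $F=g\chi f$, where $\chi$ is a standard cutoff that vanishes for $\varrho<\delta$ and equals $1$ for $\varrho>2\delta$. The right side of (6) is $O(\delta^{m-2-2\gamma})$, which tends to zero. Thus $\lambda(U)\ge b$, that is, $\gamma(U)\ge\gamma$. ∎

Lemma 9 shows that $\gamma_d$ is nonincreasing in $d$. It also gives
$$k(U)-s(1+\gamma(U))\le\beta_d(s)\qquad\text{for all }U\in\mathcal S_d.\tag{7}$$

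## 4. The covering estimate

We say that $u$ is *$\eta$-close* to a set of cones if $u$ minimizes in $B_{1/\eta}$ and $|u-U|\le\eta$ there, for some $U$ in that set.

**Proposition 10.** Let $0<s\le1$ and $\beta\in\mathbb R$. Let $\mathcal K\subset\mathcal S$ be compact, with
$$k(U)-s(1+\gamma(U))<\beta\quad\text{for all }U\in\mathcal K.$$
Then there are $\theta,\eta\in(0,1/2)$ with the following property.

For $x\in\Gamma(u_t)$, call an integer $j\ge0$ *good* if $(u_t)_{x,\theta^j}$ is $\eta$-close to $\mathcal K$. Fix a compact set $K\subset D$ and an integer $M$. Let $E_N$ be the set of $(x,t)\in K\times I$, with $x\in\Gamma(u_t)$, for which at most $M$ of the indices $0,\dots,N-1$ are not good.

Then $E_N$ is covered by finitely many sets $P_a\times I_a$, where the $I_a$ are closed intervals and
$$\operatorname{diam}P_a\le\theta^N,\qquad\sum_a|I_a|^s\le C\theta^{-\beta N}.\tag{8}$$
The constant $C$ is independent of $N$.

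*Proof.* **Step 1: choice of $\theta$.** By Lemma 7 and compactness, $\mathcal K$ is covered by compact sets $\mathcal K_1,\dots,\mathcal K_L\subset\mathcal S$, with integers $k_i$ and exponents $\alpha_i>0$, such that:

- $k(U)\le k_i$ on $\mathcal K_i$;
- (5) holds on $\mathcal K_i$ with exponent $\alpha_i$ and a common constant $C_1$;
- $k_i-s(1+\alpha_i)\le\beta-2\varepsilon$ for a common $\varepsilon>0$.

There is a dimensional constant $C_2$ such that any subset of $\overline B_1$ within distance $\theta$ of a $k$-plane, $0\le k\le d$, splits into at most $C_2\theta^{-k}$ sets of diameter at most $\theta$. Fix $\theta$ so small that
$$2C_1\le\theta^{-\varepsilon},\qquad(L+1)C_2\le\theta^{-\varepsilon}.\tag{9}$$

**Step 2: choice of $\eta$.** We claim that, for small $\eta$, the following hold whenever $u$ is $\eta$-close to $\mathcal K_i$ and $0\in\Gamma(u)$.

**(A)** There is a subspace $Z$ of dimension at most $k_i$, depending only on $u$, with this property. If $|z|\le1$, if $v(z+\cdot)$ is $\eta$-close to $\mathcal S$, and if $u,v$ are ordered on their common domain, then $\operatorname{dist}(z,Z)\le\theta$.

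**(B)** If $v\ge u$ minimizes in $B_{1/\eta}$, $v>u$ on $\{u>0\}$, and $\Gamma(v)$ meets $\overline B_\eta$, then
$$\max_{A(u,1)}(v-u)\le\theta^{\alpha_i-\varepsilon}\max_{A(u,\theta)}(v-u).$$

To prove (A), first fix $U_0\in\mathcal K_i$. There is $\eta_0=\eta_0(U_0)$ such that (A) holds, with $Z=Z(U_0)$ and $\eta=\eta_0$, for every $u$ that is $\eta_0$-close to $U_0$. Otherwise a limit of counterexamples would contradict Lemma 8. Now cover $\mathcal K_i$ by finitely many of the open sets
$$\Bigl\{U:\sup_{B_{1/\eta_0}}|U-U_0|<\eta_0/2\Bigr\},$$
and take $\eta$ smaller than all the corresponding numbers $\eta_0/2$.

To prove (B), take counterexamples $u_n,v_n$ with $\eta_n\to0$. Along a subsequence, $u_n\to U\in\mathcal K_i$ and $v_n\to V\ge U$, with $0\in\Gamma(V)$. By (F4), $V=U$. The points where the two maxima are attained subconverge to $y\in A(U,1)$ and $z\in A(U,\theta)$. By (F5) and (9), some positive Jacobi field satisfies
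$$\varphi(y)\ge\theta^{\alpha_i-\varepsilon}\varphi(z)\ge2C_1\theta^{\alpha_i}\varphi(z).$$
This contradicts (5).

**Step 3: covering in space.** Assign to each $(x,t)\in E_N$ a word $w\in\{0,\dots,L\}^N$ as follows. If $j$ is not good, set $w_j=0$. Otherwise choose $w_j=i$ such that $(u_t)_{x,\theta^j}$ is $\eta$-close to $\mathcal K_i$. Let $E^w$ be the set of points with word $w$, and let $X^w$ be its spatial projection.

We partition $X^w$ successively into pieces of diameter at most $\theta^j$, for $j=0,\dots,N$. For $j=0$ a bounded number of pieces suffices. Let $P$ be a piece at stage $j$.

If $w_j=0$, split $P$ into at most $C_2\theta^{-d}$ pieces.

If $w_j=i\ne0$, fix $(x,t)\in E^w$ with $x\in P$. Every $y\in P$ comes from some $(y,t')\in E^w$, and $u_t,u_{t'}$ are ordered by Lemma 5. By (A), the set $\theta^{-j}(P-x)$ lies within $\theta$ of a subspace of dimension at most $k_i$. So $P$ splits into at most $C_2\theta^{-k_i}$ pieces.

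The number of final pieces is therefore at most
$$C\,C_2^N\,\theta^{-dM}\prod_{w_j\ne0}\theta^{-k_{w_j}}.\tag{10}$$

**Step 4: covering in time.** Let $P$ be a final piece. Let $(x,t),(y,t')\in E^w$ with $x,y\in P$ and $t<t'$. Put
$$\sigma_j=\max_{A(u_t,x,\theta^j)}(u_{t'}-u_t).$$
Take $R,\Lambda$ from Lemma 6 with $\delta=c_1\theta$. Fix $j_0\ge0$ with $R\theta^{j_0}<\operatorname{dist}(K,\partial D)$. We may assume $N>j_0$.

By Lemma 5,
$$\sigma_{j_0}\ge c_0c_1\theta^{j_0}(t'-t).$$
Since $y\in\Gamma(u_{t'})$ and $|x-y|\le\theta^N$, (F1) gives
$$\sigma_N\le2C_d\theta^N.$$
The difference $u_{t'}-u_t$ is positive and harmonic in $\{u_t>0\}$. Lemma 6 therefore gives $\sigma_j\le\Lambda\sigma_{j+1}$ for $j_0\le j<N$. If in addition $w_j\ne0$ and $\theta^{N-j}\le\eta$, then (B) gives
$$\sigma_j\le\theta^{\alpha_{w_j}-\varepsilon}\sigma_{j+1}.$$
The number of indices to which this last inequality does not apply is bounded independently of $N$. Multiplying the inequalities, we obtain
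$$t'-t\le C\prod_{w_j\ne0}\theta^{1+\alpha_{w_j}-\varepsilon}.\tag{11}$$
Thus the times of $E^w$ lying over $P$ belong to one interval of this length.

**Step 5: summation.** There are at most $(L+1)^N$ words, and each has at most $M$ zeros. For each nonzero letter $i$,
$$\theta^{-k_i+s(1+\alpha_i-\varepsilon)}\le\theta^{-\beta+\varepsilon}.$$
By (9), (10) and (11),
$$\sum_a|I_a|^s\le C\bigl((L+1)C_2\bigr)^N\theta^{(-\beta+\varepsilon)N}\le C\theta^{-\beta N}.\qquad∎$$

## 5. Proofs of the main results

### Proof of Theorem 1

Fix $s\in(0,1]$ and $\beta>\beta_d(s)$. By (7), Proposition 10 applies with $\mathcal K=\mathcal S$. Let $\theta,\eta$ be its constants, and let $K'\subset D$ be a compact neighborhood of $K$.

There is $\delta>0$ such that a minimizer $u$ in $B_{2/\delta}$ is $\eta$-close to $\mathcal S$ whenever $0\in\Gamma(u)$, $u$ is not flat, and
$$W(u,0,1/\delta)-W(u,0,\delta)<\delta.$$
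Indeed, by (F1) and (F2), a limit of counterexamples is a homogeneous minimizer. Its distance in $B_1$ from every half-space solution is at least $\varepsilon_0$. So it belongs to $\mathcal S$, a contradiction.

The intervals $[\delta\theta^j,\theta^j/\delta]$ have bounded overlap, and $W$ is monotone and bounded. Hence there is $M$ such that, for all $t$ and all $y\in K'\cap\Gamma(u_t)$,
$$\text{for all but at most $M$ indices $j$, either $j$ is good or $(u_t)_{y,\theta^j}$ is flat.}\tag{12}$$
Define $E_N$ using $K'$ and this $M$.

**(a)** Take $s=1$ and $\beta=d-p>\beta_d(1)$. Since $0\le u_t\le u_{\max I}$, the functions $u_t$ are uniformly Lipschitz on $K'$.

Let $x\in K\cap\mathcal B_r(u_t)$, with $r$ small. Interior estimates for harmonic functions give $y\in K'\cap\Gamma(u_t)$ with $|x-y|\le C_3r$. If $(u_t)_{y,\varrho}$ is flat, then by (F3) the ball $B_{\varrho/2}(y)$ contains no singular point, and $|D^2u_t|\le C/\varrho$ on its positive part. This is impossible for $\varrho\ge C_4r$, where $C_4$ is a large constant.

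Let $N$ be the largest integer with $\theta^N\ge C_4r$. By (12), $(y,t)\in E_N$. The set in (a) is therefore covered by the products of the $Cr$-neighborhoods of the $P_a$ with the $I_a$. By (8), its outer measure is at most
$$Cr^d\sum_a|I_a|\le Cr^{d-\beta}=Cr^p.$$

**(b)** The function $u_t(x)$ is monotone in $t$ and continuous in $x$, so the integrand is jointly measurable. Apply (a) with an exponent in $(p,p_d)$, and integrate the distribution function.

**(c)** Return to general $s$ and $\beta>\beta_d(s)$. No rescaling at a singular point is flat. By (12), every $(x,t)$ with $x\in K\cap\operatorname{Sing}(u_t)$ belongs to every $E_N$.

Let $n_N(t)$ be the number of intervals in the $N$-th cover (8) that contain $t$. For $\beta'>\beta$, consider the Borel set
$$T=\{t:n_N(t)>\theta^{-\beta'N}\text{ for infinitely many }N\}.$$
Suppose $\mathcal H^s(T)>0$. Frostman's lemma gives a nonzero measure $\mu$, carried by $T$, with $\mu(J)\le|J|^s$ for all intervals $J$. By (8),
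$$\mu\{n_N>\theta^{-\beta'N}\}\le C\theta^{(\beta'-\beta)N}.$$
The Borel–Cantelli lemma gives $\mu(T)=0$, a contradiction. Hence $\mathcal H^s(T)=0$.

For $t\notin T$ and all large $N$, the set $K\cap\operatorname{Sing}(u_t)$ is covered by at most $\theta^{-\beta'N}$ sets of diameter at most $\theta^N$. It therefore has upper Minkowski dimension at most $\beta'$, and it is empty if $\beta'<0$. Let $\beta,\beta'$ decrease to $\beta_d(s)$ along a sequence. Finally, $\beta_d(1)=d-p_d$, which gives (4). ∎

### Proof of Theorem 2

For rational $b$, the set
$$\mathcal O_b=\{U\in\mathcal S:k(U)-1-\gamma(U)<b\}$$
is open in $\mathcal S$, by Lemma 7. Choose compact sets $\mathcal K_{b,\ell}\subset\mathcal O_b$, $\ell\in\mathbb N$, such that each compact subset of $\mathcal O_b$ lies in one of them.

Apply Proposition 10 with $s=1$ and $\beta=b$ to each $\mathcal K_{b,\ell}$, each $M$, and each $K$ in a countable exhaustion of $D$. Define $n_N(t)$ as above. By (8) and Fatou's lemma, for almost every $t$,
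$$\liminf_{N\to\infty}\theta^{bN}n_N(t)<\infty$$
for all of these countably many choices. For such $t$, the time-$t$ slice of $\bigcap_NE_N$ has Hausdorff dimension at most $b$, and is empty if $b<0$.

Now suppose that all blow-ups of $u_t$ at a singular point $x$ satisfy $k-1-\gamma\le\beta<b$. These blow-ups form a compact subset of $\mathcal O_b$, so they lie in some $\mathcal K_{b,\ell}$. By (F1), all sufficiently small rescalings at $x$ are $\eta$-close to $\mathcal K_{b,\ell}$. Hence $(x,t)\in\bigcap_NE_N$ for some $M$ and $K$. Take the countable union, and let $b$ decrease to $\beta$. ∎

### Proof of Theorem 3

By (F4), $\overline\Sigma$ is a connected compact smooth domain in $\mathbb S^n$, where $n=d-1$. On $\partial\Sigma$, the equation $\Delta U=0$ shows that $H=\operatorname{div}_{\partial\Sigma}\nu$.

Let $f$ be harmonic for the spherical Laplacian on $\Sigma$, equal to $1$ on one boundary component and to $0$ on the others. Then $f$ is nonconstant, and it is locally constant on $\partial\Sigma$. So $f_{\nu\nu}+Hf_\nu=0$ there, which gives
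$$\tfrac12\partial_\nu|\nabla f|^2=-H|\nabla f|^2\quad\text{on }\partial\Sigma.$$
Bochner's formula on the sphere reads
$$\tfrac12\Delta|\nabla f|^2=|\nabla^2f|^2+(d-2)|\nabla f|^2.$$
In particular $\nabla^2f\not\equiv0$. Integrating, and recalling that $\nu$ points inward, we get
$$\int_{\partial\Sigma}H|\nabla f|^2=\int_\Sigma|\nabla^2f|^2+(d-2)|\nabla f|^2.$$

The Lipschitz function $w=|\nabla f|$ is an admissible test function, by density. Since $\nabla^2f$ is trace-free, $|\nabla w|^2\le\frac{n-1}{n}|\nabla^2f|^2$ almost everywhere. Therefore
$$Q_U(w)\le-(d-2)\int_\Sigma w^2-\frac1n\int_\Sigma|\nabla^2f|^2<-(d-2)\int_\Sigma w^2.\qquad∎$$

### Proof of Corollary 4

In $\mathbb R^7$, $\lambda(U_0)\le4$ is equivalent to $\gamma(U_0)\le1$. Let $x$ be a singular point at which no blow-up is a cylinder over such a cone.

Each blow-up $U$ at $x$ then satisfies $k(U)-1-\gamma(U)<d-9$. If $k(U)\le d-8$, this holds because $\gamma(U)>0$. If $k(U)=d-7$, it holds because $\gamma(U)>1$, by Lemma 9.

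The blow-ups at $x$ form a compact set, and $k-1-\gamma$ is upper semicontinuous by Lemma 7. Its maximum over this set is therefore less than $d-9$. By Theorem 2, for almost every $t$ such points $x$ form an $\mathcal H^{d-9}$-null set, which is empty when $d=9$.

Finally, every $U_0\in\mathcal S_7$ has smooth link, since blow-ups away from the origin have a nontrivial spine and hence are flat. If its free boundary link were disconnected, Theorem 3 would give $\lambda(U_0)>5$. ∎
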